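\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\def\PP{\mathbb{P}}\def\EE{\mathbb{E}}\def\RR{\mathbb{R}}\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}
\def\A{\mathcal{A}}\def\D{\mathcal{D}}\def\R{\mathcal{R}}\def\d{\mathrm{d}}
\def\len{\operatorname{len}}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{crit}[theo]{Criterion}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\title[Routes in dynamic proximity graphs]{Dynamic proximity graphs generate scale-invariant random spatial networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Points arrive in the plane according to a space-time Poisson process. Each newcomer is linked to its Gabriel neighbours, and a link created at time $t$ is a road with speed $t^{-\gamma}$. Aldous proposed that, for small $\gamma$, the minimum-time routes form a scale-invariant random spatial network. We prove this, routes being rectifiable curves, for every $\gamma\in(0,1/2)$ and every proximity graph. This range of $\gamma$ is optimal. We also show that for small $\gamma$ a route contains uncountably many points lying on no road, so that it is not polygonal, in contrast with the planar Poisson line model. The proofs rest on criteria for the continuity of travel times and the uniqueness of geodesics, and on a construction of good boxes at all scales.
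\end{abstract}
\maketitle

{\bf Key words:} Scale-invariant random spatial network; Gabriel graph; proximity graph; Poisson process; random metric; geodesic; descending chain.

{\bf AMS Subject Classification:} Primary: 60D05; secondary: 60K35, 60G55, 90B20.

\section{Introduction and main results}
This paper studies a model of road network whose law is the same at every place and every scale. Aldous \cite{A14} (see also \cite{AG}) formalized such objects as \emph{scale-invariant random spatial networks} (SIRSNs). He built one from a dyadic grid, forcing invariance by an external randomization. He also described two naturally invariant models, which he expected to be SIRSNs but for which he had no proof. The first is made of Poisson lines, and was settled by Kendall \cite{Ke} and Kahn \cite{Ka}. The second, the \emph{dynamic proximity graph} \cite[\S4.2]{A14}, has remained open. Its roads are finite segments produced by a geometric rule. Their positions and speeds are dependent, and adding a point destroys some roads while creating others.

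Aldous asks whether the minimum travel time in this model extends continuously to the plane, whether it is almost surely attained by a unique route, and whether these routes form a SIRSN. Theorem \ref{main} answers the three questions. Our starting point is the method by which Rousselle \cite{R} proved transience of random walks on Gabriel graphs. He picks a reference vertex in each \emph{good box} and joins neighbouring reference vertices by confined paths of bounded resistance. We do this for the dyadic boxes of all sizes at once, with travel times in place of resistances. Instead of discarding the bad boxes, we wait until they become good.

\subsection{The graph structures}
We identify $\RR^2$ with $\mathbb{C}$, write $B(z,r)$ for closed discs, and set $B_r:=B(0,r)$. Let $\Pi$ be a Poisson process of unit intensity on $\RR^2\times(0,\infty)$. An atom $(p,t_p)$ is a \emph{vertex} $p$ born at time $t_p$, and its \emph{scale} is $\rho_p:=t_p^{-1/2}$. The set of vertices born by time $t$ is $\Pi_t$.

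A \emph{template} is a non-empty open subset $\A$ of the lune $\{|z|<1,\,|z-1|<1\}$, symmetric in both axes of the lune. We denote its area by $\kappa$ and put $\A(p,q):=p+(q-p)\A$. The disc of diameter $[0,1]$ gives the Gabriel graph, and the lune gives the relative neighbourhood graph (see \cite{AS}).

When $p$ is born, the segment $[p,q]$ becomes a \emph{road} for each older vertex $q$ such that $\A(p,q)$ contains no vertex older than $p$. Roads are never removed. The birth time $t_e$ and the scale of this road $e$ are those of $p$. The \emph{star} $S_p$ is the union of the roads born with $p$. We write $G_t$ for the union of the roads born by time $t$, and $G:=\bigcup_tG_t$. A \emph{junction} is a vertex or a point lying on two roads.

\subsection{Travel times}
Fix $\gamma\geq0$ and set $\alpha:=2\gamma$, $\beta:=1-2\gamma$. The road $e$ has speed $v_e:=t_e^{-\gamma}$, so a road of scale $\rho$ has speed $\rho^\alpha$. An \emph{itinerary} is a path made of finitely many subsegments of roads, each travelled at the speed of its road. It may change road wherever two roads meet. For $a,b\in G$, let $T(a,b)$ be the infimum of the durations of the itineraries from $a$ to $b$. This is the decreasing limit of the minimum travel times in $G_t$.

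A similarity of ratio $r$, combined with $t\mapsto t/r^2$, preserves the law of $\Pi$, maps roads to roads and multiplies durations by $r^\beta$. We refer to this as \emph{scaling}. When $T$ extends to a metric on $\RR^2$, a \emph{geodesic} is a curve $\eta$ with $T(\eta(s),\eta(s'))=|s-s'|$.

\subsection{Conditions on the routes}
A measurable family of random routes $\R(x,y)=\R(y,x)$, $x\neq y\in\RR^2$, is a SIRSN if the following conditions hold.
\begin{itemize}
\item[{\bf (R)}] For given endpoints, almost surely, $\R(x,y)$ is a simple rectifiable curve from $x$ to $y$, and two routes meeting at two points coincide between them.
\item[{\bf (I)}] The finite-dimensional laws are invariant under similarities.
\item[{\bf (L)}] The length $D$ of $\R(0,1)$ satisfies $1<\EE[D]<\infty$.
\item[{\bf (M)}] Let $\Xi$ be the increasing union of Poisson processes $\Xi_n$ of intensities $n$, independent of the routes. The following set has finite mean length per unit area:
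\[\bigcup_{x,y\in\Xi}\R(x,y)\setminus\big(B(x,1)\cup B(y,1)\big).\]
\end{itemize}
This is the definition used for Poisson lines \cite[Definition 2.1]{Ka}, together with Aldous's requirements of compatibility and non-triviality. The definition in \cite[\S2.2]{A14} also asks routes to be \emph{jagged}, that is, polygonal with corners accumulating only at the endpoints. Aldous explains in \cite[\S2.3]{A14} that this is meant to simplify notation, and that he expects the theory to carry over to rectifiable curves.

\subsection{Main results}
\begin{theo}\label{main}
Let $\A$ be any template and let $0<\gamma<1/2$.
\begin{enumerate}
\item Almost surely, $T$ extends continuously to $\RR^2\times\RR^2$. The extension is a geodesic metric which induces the usual topology.
\item For fixed $x\neq y$, there is almost surely a unique geodesic $\R(x,y)$ from $x$ to $y$. It is the uniform limit of any sequence of itineraries whose endpoints tend to $x,y$ and whose durations tend to $T(x,y)$.
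\item These routes form a SIRSN, and $\EE[D^q]<\infty$ for all $q<1/(2\gamma)$.
\end{enumerate}
If $\gamma\geq1/2$, the restriction of $T$ to the vertices almost surely has no continuous extension. If $\gamma=0$, this restriction is the Euclidean distance.
\end{theo}

The second result shows that, in the regime proposed by Aldous, rectifiable routes cannot be replaced by jagged ones.

\begin{theo}\label{pause}
For every template there is $\gamma_0>0$ with the following property. If $0<\gamma<\gamma_0$ and $x\neq y$, then almost surely $\R(x,y)\setminus G$ is uncountable and $\R(x,y)$ is not jagged.
\end{theo}

We know of no earlier theorem on the routes of this model. The closest works are \cite{Ke,Ka}, from which we take four ideas: chaining over scales, perturbing one speed at a time, following the increasingly fast roads that a path can reach, and a pigeonhole argument for {\bf (M)}. Poisson lines are independent, and their speeds can be resampled without moving them. Here a birth time controls both the speed and the existence of several roads, and roads of very different scales share endpoints. The uniqueness proof and the length estimate therefore need new arguments.

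For planar Poisson lines, Blanc, Curien and Kahn \cite{BCK} proved Kendall's conjecture that geodesics do not ``pause en route'', so that they are jagged. Theorem \ref{pause} shows that the analogous statement is false here. We do not know whether routes are jagged when $\gamma$ is close to $1/2$.

\subsection{Outline of the paper}
Sections \ref{seccont} and \ref{secuniq} contain two deterministic criteria. Their hypotheses are checked in Sections \ref{secmetric} and \ref{seccheck}, which gives parts (1) and (2) of Theorem \ref{main}. Part (3) is proved in Section \ref{secsirsn}. Section \ref{secsmall} treats $\gamma=0$ and Theorem \ref{pause}. Unless stated otherwise, $0<\gamma<1/2$. Constants $c,C$ may change from line to line. Means of sums over tuples of vertices are computed by the Mecke formula \cite[Theorem 4.4]{LP}.

\section{A continuity criterion}\label{seccont}
In this section and the next, we fix a realization with the following two properties.
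\begin{itemize}
\item[{\bf (GP)}] Birth times are distinct, and the coordinates of the vertices are algebraically independent over $\QQ$. In particular no three vertices are collinear, no two roads are parallel, and two roads share at most one point.
\item[{\bf (LF)}] For every $t>0$, a bounded set meets only finitely many roads that are born by time $t$ or have length at least $t^{-1/2}$.
\end{itemize}
Let $V(z)$ be the largest speed of a road through $z$, with $V=0$ off $G$. By {\bf (LF)}, $V$ is locally bounded and upper semicontinuous.

For $n\in\ZZ$, let $\D_n$ be the set of half-open dyadic squares of side $2^{-n}$, called \emph{boxes}. The \emph{neighbours} of $Q\in\D_n$ are the eight boxes of $\D_n$ around it and the four boxes of $\D_{n+1}$ inside it.

\begin{crit}\label{cont}
Suppose that each box $Q$ has a reference vertex $v(Q)\in Q$ and a number $m(Q)\geq2$ such that:
\begin{enumerate}
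\item if $Q'$ is a neighbour of $Q\in\D_n$, some itinerary from $v(Q)$ to $v(Q')$ stays within distance $6m(Q)^22^{-n}$ of the centre of $Q$ and lasts at most $5m(Q)^72^{-\beta n}$;
\item for every $R$, $m_n(R):=\max\{m(Q):Q\in\D_n,\ Q\cap B_R\neq\emptyset\}$ is $O(n)$ as $n\to\infty$.
\end{enumerate}
Then $T$ extends to a continuous metric on $\RR^2$. Moreover, let $v_n(x)$ be the reference vertex of the box of $\D_n$ containing $x$. For $x,y\in B_R$ with $|x-y|\leq2^{-n}$,
\begin{equation}\label{chain}
T(x,v_n(x))\leq5\sum_{j\geq n}m_j(R)^72^{-\beta j},\qquad T(x,y)\leq15\sum_{j\geq n}m_j(R)^72^{-\beta j}.
\end{equation}
\end{crit}
\begin{proof}
By (1) and (2), the limit $\overline T(x,y):=\lim_nT(v_n(x),v_n(y))$ exists and is finite. It is a pseudometric satisfying the second bound in (\ref{chain}), so it is continuous.

Let $a$ be an interior point of a road $e$. Consider the $5\times5$ block of boxes of $\D_n$ centred at the box of $a$. Two of its corner boxes lie on opposite sides of the line of $e$. Their reference vertices are joined to $v_n(a)$ by itineraries of duration $O(n^72^{-\beta n})$ which stay within distance $O(n^22^{-n})$ of $a$. For large $n$ one of these meets $e$, and hence $T(a,v_n(a))\to0$. So $T=\overline T$ for interior points of roads, and on all of $G\times G$ by continuity along roads. We now write $T$ for $\overline T$. The first bound in (\ref{chain}) follows by summation.

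Finally, if $V\leq v$ on $B(z,2r)$, then
\begin{equation}\label{limit}
T(a,b)\geq\min(|a-b|,r)/v\qquad\text{for all }a\in B(z,r),\ b\in\RR^2.
\end{equation}
This is clear on the dense set $G$ and extends by continuity. Thus $T$ is a metric.
\end{proof}

\begin{rem}[Locality]\label{local}
Suppose that a second system of roads and speeds agrees with ours in a neighbourhood $U$ of $z$. In both systems, leaving $U$ from a point near $z$ takes a time bounded below, whereas $T(a,b)\to0$ as $a,b\to z$. So the two travel times agree for $a,b$ close to $z$.
\end{rem}

\section{A uniqueness criterion}\label{secuniq}
Assume now that the conclusion of Criterion \ref{cont} holds.

\begin{lemm}\label{struct}
Let $\eta$ be a geodesic defined on a compact interval.
\begin{enumerate}
\item The curve $\eta$ is Lipschitz and $|\eta'|\leq V(\eta)$ almost everywhere. In particular $\eta\setminus G$ has length zero.
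\item For each road $e$, the set $\eta^{-1}(e)$ is a finite union of points and closed intervals. On these intervals $\eta$ moves at speed $v_e$.
\end{enumerate}
\end{lemm}
\begin{proof}
Part (1) follows from (\ref{limit}) and the upper semicontinuity of $V$.

Suppose that $\eta$ visits $e$ at a sequence of times decreasing strictly to $s$. By {\bf (LF)}, there is a road $f$ of maximal speed with this property. Then $\eta(s)\in f$, and we can choose $s'>s$ such that $\eta(s')\in f$ and $\eta((s,s'])$ meets no faster road. By (1),
\[\len\eta([s,s'])\leq v_f(s'-s)=v_f\,T(\eta(s),\eta(s'))\leq|\eta(s)-\eta(s')|.\]
So $\eta$ follows $f$ at speed $v_f$ during $[s,s']$. Since two roads share at most one point, $f=e$. The same argument applies to the left of $s$, and (2) follows by compactness.
\end{proof}

For a vertex $p$ and $w>0$, let $T_{p,w}$ be the travel time obtained by giving speed $1/w$ to the roads of $S_p$. It is within constant factors of $T$, so it also extends continuously. A \emph{rational point} of a road $[g,h]$ is a point $g+\lambda(h-g)$ with $\lambda\in\QQ\cap[0,1]$. A point $u$ of a road $e$ is an \emph{entrance} if it is not a junction and if there are rational points $z\notin e$ of roads, arbitrarily close to $u$, such that the restriction of $T(z,\cdot)$ to $e$ has a strict local minimum at $u$.

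\begin{crit}\label{uniq}
Let $x\notin G$ and $y\in\RR^2$. Suppose that for every vertex $p$:
\begin{enumerate}
\item the function $w\mapsto T_{p,w}(x,y)$ is differentiable at $w=t_p^\gamma$;
\item the numbers $|c-p|$, where $c\neq p$ ranges over the junctions in $S_p$, are linearly independent over $\QQ$;
\item if $u\in S_p$ and $2|u-p|$ is an integer combination of these numbers, then $u$ is not an entrance.
\end{enumerate}
Then there is at most one geodesic from $x$ to $y$.
\end{crit}
\begin{proof}
\emph{Step 1: lengths on stars.} Let $\eta$ be a geodesic from $x$ to $y$ and put $L_p(\eta):=\len(\eta\cap S_p)$. By Lemma \ref{struct}, $\eta$ meets $S_p$ during finitely many time intervals. Away from $S_p$, the metrics $T$ and $T_{p,w}$ agree locally by Remark \ref{local}. Subdividing $\eta$ and using continuity, we get for all $w>0$
\[T_{p,w}(x,y)\leq T(x,y)+(w-t_p^\gamma)L_p(\eta),\]
with equality at $w=t_p^\gamma$. By (1), $L_p(\eta)$ is the derivative at this point, so it does not depend on $\eta$.

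Suppose that $\eta_1\neq\eta_2$ are two geodesics. Let $(s,s')$ be a maximal interval on which they differ, and put $\Gamma_i:=\eta_i([s,s'])$. Since $T(x,\eta_i(r))=r$, these arcs meet only at $u:=\eta_1(s)$ and $u':=\eta_1(s')$. Replacing $\Gamma_1$ by $\Gamma_2$ in $\eta_1$ gives another geodesic. Hence
\begin{equation}\label{equal}
L_p(\Gamma_1)=L_p(\Gamma_2)\qquad\text{for every vertex }p.
\end{equation}
Say that $S_p$ is \emph{used} if this length is positive.

\emph{Step 2: the arcs are locally polygonal.} For $\delta>0$, only finitely many stars of diameter at least $\delta$ meet $B_R$. Indeed, such a star either has a road of length at least $1$ meeting $B_R$, or has its centre in $B_{R+1}$ and a road of length at least $\delta/2$. In both cases {\bf (LF)} applies.

Let $z\in\Gamma_1\setminus\{u,u'\}$. Every used star meets $\Gamma_2$, so only finitely many used stars meet a small open disc around $z$. The part of $\Gamma_1$ in this disc and outside these stars is relatively open and has length zero, so it is empty. The same holds for $\Gamma_2$.

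Call \emph{pieces} the non-degenerate components of the sets $\Gamma_i\cap e$. Each road $e$ carries finitely many of them. By the previous paragraph, every endpoint of a piece is a junction, $u$ or $u'$.

\emph{Step 3: exactly two stars are used.} Let $S_p$ be used. The length of a piece on a road of $S_p$ is the difference of the distances from $p$ to its endpoints. Thus (\ref{equal}) is an integer relation between such distances. It is not trivial: on a road carrying a piece, the endpoint farthest from $p$ belongs to exactly one piece, so it has coefficient $\pm1$. By (2), $S_p$ contains a point of $\{u,u'\}$ which is not a junction.

Such a point belongs to only one star, so at most two stars are used. As in Step 2, they cover the Jordan curve $\Gamma_1\cup\Gamma_2$, which one star cannot do. Hence neither $u$ nor $u'$ is a junction, and some used star $S_p$ contains $u$ but not $u'$. Let $e$ be the road through $u$. The two arcs leave $u$ along $e$ in opposite directions. Relation (\ref{equal}) therefore expresses $2|u-p|$ as an integer combination of the numbers in (2).

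\emph{Step 4: $u$ is an entrance.} We have $s>0$ because $x\notin G$. For $r<s$ and $a\in e$ close to $u$,
\[T(\eta_1(r),a)=s-r+|a-u|/v_e,\]
which has a strict local minimum at $u$. Since $T(x,\cdot)\geq s$ on $e$ near $u$, the arc $\eta_1([r,s))$ avoids $e$ when $r$ is close to $s$. By Lemma \ref{struct} this arc contains a segment of some road, and hence a rational point. So $u$ is an entrance, contrary to (3).
\end{proof}

\section{Construction of the metric}\label{secmetric}
\subsection{Counting roads}
Property {\bf (GP)} holds almost surely, because a non-zero polynomial vanishes only on a Lebesgue-null set. Property {\bf (LF)} follows from the next lemma.

\begin{lemm}\label{count}
Let $N(t)$ be the number of roads meeting $B_3$ that are born by time $t$ or have length at least $t^{-1/2}$. Then $\|N(t)\|_{L^k}\leq C_kt$ for all $k,t\geq1$.
\end{lemm}
\begin{proof}
The mean number of roads meeting $B_R$, with birth time in $\d t$ and length in $\d\ell$, is
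\begin{equation}\label{mecke}
2\pi\ell\,t\,(\pi R^2+2R\ell)\,e^{-\kappa t\ell^2}\,\d\ell\,\d t.
\end{equation}
For $j\in\ZZ$, let $N_j$ count the roads meeting $B_3$ born in $(4^{j-1},4^j]$. By (\ref{mecke}), the largest length $\Lambda$ of a road counted by $N_0$ has a Gaussian tail. Hence $N_0\leq\#(\Pi_1\cap B_{3+\Lambda})^2$ has all moments. Scaling and covering give $\|N_j\|_{L^k}\leq C_k\max(1,4^j)$.

Let $E_j$ be the event that some road is counted by both $N_j$ and $N(1)$. By (\ref{mecke}), $\PP[E_j]\leq C2^j$ for $j\leq0$ and $\PP[E_j]\leq Ce^{-c4^j}$ for $j>0$. Thus
\[\|N(1)\|_{L^k}\leq\sum_j\|N_j\|_{L^{2k}}\,\PP[E_j]^{1/(2k)}<\infty.\]
For general $t$, rescale and cover $B_{3\sqrt t}$ by $O(t)$ discs of radius $3$.
\end{proof}

\subsection{A geometric lemma}
A \emph{descending chain} with $n\geq0$ steps is a sequence of distinct points $u_0,\dots,u_n$ with $|u_1-u_0|>\dots>|u_n-u_{n-1}|$; see \cite{DL}. The following lemma is a finite version of the arguments in \cite{A09} and \cite[\S5.2.1]{R}.

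\begin{lemm}\label{geo}
Let $x\neq y$ belong to $P\subset\RR^2$. Let $F$ be the set of final points of the descending chains in $P$ which start at $x$ or $y$ and whose steps are shorter than $|x-y|$. If $F$ is finite, there is a path from $x$ to $y$ with vertices in $F$, each edge of which has length at most $|x-y|$ and a lune disjoint from $P$.
\end{lemm}
\begin{proof}
Call a pair $\{a,b\}$ admissible if $0<|a-b|\leq|x-y|$ and each of $a,b$ is the final point of such a chain with no step shorter than $|a-b|$. There are finitely many admissible pairs, and $\{x,y\}$ is one of them.

Suppose that $z\in P$ lies in the lune of an admissible pair $\{a,b\}$. Then $|a-z|<|a-b|$. The pair $\{a,z\}$ is admissible: append $z$ to the chain ending at $a$, or stop this chain at $z$ if it visits $z$. The same holds for $\{z,b\}$. By induction on $|a-b|$, every admissible pair is joined by a path of the required kind.
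\end{proof}

\subsection{Good boxes}
Let $Q\in\D_0$, and let $3Q$ be the concentric square of side $3$. For an integer $m\geq2$, the box $Q$ is \emph{$m$-good} if:
\begin{itemize}
\item[{\it -i-}] each of the $36$ boxes of $\D_1$ in $3Q$ meets $\Pi_m$;
\item[{\it -ii-}] no descending chain in $\Pi_m$ starts in $3Q$ and has $m^2$ steps, all of length at most $5$;
\item[{\it -iii-}] the disc of radius $6m^2$ concentric with $Q$ contains at most $m^6$ points of $\Pi_m$.
\end{itemize}
This depends only on the vertices in that disc. The probability that $Q$ is not $m$-good is at most
\[36e^{-m/4}+9m\,\frac{(25\pi m)^{m^2}}{(m^2)!}+\PP\big[\mathrm{Poisson}(36\pi m^5)>m^6\big]\leq Ce^{-m/4}.\]
For boxes of other sizes, goodness is defined by scaling. Let $m(Q)$ be the least $m$ for which $Q$ is $m$-good, and let $v(Q)$ be the oldest vertex in $Q$. For $n\geq-3$,
\begin{equation}\label{mtail}
\PP[m_n(R)>m]\leq C_R\,4^ne^{-m/4}.
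\end{equation}
By the Borel--Cantelli lemma, condition (2) of Criterion \ref{cont} holds almost surely.

\subsection{Construction of paths}\label{paths}
Let $Q\in\D_0$, let $Q'$ be a neighbour and put $m:=m(Q)$. By {\it -i-}, the vertices $v(Q)$ and $v(Q')$ belong to $\Pi_m\cap3Q$, so their distance is less than $5$. If they are distinct, apply Lemma \ref{geo} with $P=\Pi_m$. By {\it -ii-}, the set $F$ lies in the disc of {\it -iii-}. We obtain a simple path in this disc with at most $m^6$ edges, each of length at most $5$. Since $\A$ is contained in the lune, these edges are roads born by time $m$.

By scaling, for $Q\in\D_n$ this itinerary uses roads of length at most $5\cdot2^{-n}$. It has length at most $5m(Q)^62^{-n}$ and duration at most $5m(Q)^72^{-\beta n}$. So Criterion \ref{cont} applies. Moreover, (\ref{chain}) with $n=-3$ and (\ref{mtail}) show that
\begin{equation}\label{diam}
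\Delta:=1+\sup_{x,y\in B_3}T(x,y)\quad\text{has moments of all orders.}
\end{equation}

\subsection{Fast roads are hard to reach}
For $\tau\geq1$, let $\rho(\tau)$ be the supremum of the scales of the roads met by itineraries which start in $B_1$ and last at most $\tau$.

\begin{lemm}\label{fast}
For $0<\varepsilon<1$ and $r>0$, we have $\PP[\rho(\tau)>r]\leq C_\varepsilon(\tau^{1/\beta}/r)^{1-\varepsilon}$.
\end{lemm}
\begin{proof}
We obtain independence by classifying roads according to their older endpoint. Let $h\geq2$ be an integer. For integers $l>k+h$, let $H(k,l)$ be the event that there are vertices $p,q$ with the following properties:
\begin{itemize}
\item $2^{k+h}\leq\rho_p<\rho_q$ and $\rho_q\in[2^{l-1},2^l)$;
\item $[p,q]$ meets $B_{2^k}$, and $\A(p,q)$ contains no vertex born in $(t_p/2,t_p)$.
\end{itemize}
This event depends only on the vertices with scale in $[2^{k+h},2^{l+1}]$. Put $d:=l-k$. By scaling,
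\[\PP[H(k,l)]\leq4^{1-d}\int_{4^{-d}}^1\int_0^\infty2\pi\ell(\pi+2\ell)e^{-\kappa t\ell^2/2}\,\d\ell\,\d t\leq c_12^{-d},\]
where $c_1$ does not depend on $h$. Fix $h$ so that $c_1\sum_{d>h}2^{-\varepsilon d}\leq1/2$.

Let $j$ be the least integer with $2^{\beta j}\geq2^{h+1}\tau$, and let $n$ be the largest integer with $2^{n+h}\leq r$. We may assume $n\geq j$, since otherwise the bound is trivial. Suppose that an itinerary as above meets a road of scale greater than $r$, and let $j\leq k\leq n$. Until it first meets a road of scale at least $2^{k+h}$, its speed is at most $2^{\alpha(k+h)}$. This meeting therefore occurs within distance $1+\tau2^{\alpha(k+h)}\leq2^k$ of the origin. Hence $H(k,l)$ holds for some $l>k+h$.

Iterating, we find $j=k_0<\dots<k_i$ with $k_i>n$ such that $H(k_0,k_1),\dots,H(k_{i-1},k_i)$ all hold. For a fixed sequence these events are independent, because $h\geq2$. Summing over the sequences gives
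\[\PP[\rho(\tau)>r]\leq2^{-(1-\varepsilon)(n-j)}\sum_{i\geq1}\Big(c_1\sum_{d>h}2^{-\varepsilon d}\Big)^i\leq2^{-(1-\varepsilon)(n-j)}.\qedhere\]
\end{proof}

An itinerary from $B_1$ lasting at most $\tau$ has length at most $\tau\rho(\tau)^\alpha<\infty$. So $T$-bounded sets are bounded in the Euclidean sense. By (\ref{limit}) and the continuity of $T$, the two topologies agree, and closed $T$-balls are compact.

Itineraries parametrized by time are $1$-Lipschitz for $T$. By the Arzel\`a--Ascoli theorem, any sequence of itineraries as in Theorem \ref{main}(2) is relatively compact, and its limit points are geodesics. This proves Theorem \ref{main}(1) and reduces (2) to uniqueness.

\subsection{The case $\gamma\geq1/2$}
A continuous extension would force $T(v_n(0),v_{n+1}(0))\to0$. This variable has the law of $2^{(2\gamma-1)n}T(v_0(0),v_1(0))$, and $T(v_0(0),v_1(0))>0$ with probability $3/4$. So it does not tend to $0$ in probability, and an extension exists with probability less than $1$. Its existence is a translation-invariant event, which thus has probability $0$ by ergodicity.

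\section{Uniqueness of the routes}\label{seccheck}
Fix $x\neq y$. Since $G$ is stationary and has zero area, almost surely $x\notin G$. We check the three conditions of Criterion \ref{uniq}.

\subsection{Differentiability}
Fix $z\in\RR^2$ and add to $\Pi$ a vertex at $z$ born at time $t\in[a,b]\subset(0,\infty)$. For a vertex $q$ of $\Pi$, let $\sigma_q$ be the first birth time in $\A(z,q)$. The segment $[z,q]$ is a road if and only if $\max(t,t_q)\leq\sigma_q$, and it then belongs to $S_z$ if and only if $t_q<t$. Only vertices with $t_q\leq b$ and $\sigma_q\geq a$ matter. Their mean number is $b\int e^{-\kappa a|q-z|^2}\d q<\infty$.

A road $e=[q,q']$ of $\Pi$ disappears if and only if $z\in\A(q,q')$ and $t<t_e$. The mean number of roads with $z\in\A(q,q')$ and $t_e\in[a,b]$ is at most $Cb^2\int_0^\infty\ell^3e^{-\kappa a\ell^2}\d\ell<\infty$.

Thus $[a,b]$ almost surely splits into finitely many intervals on each of which the set of roads, the star $S_z$ and the speeds of all other roads do not depend on $t$. On such an interval, the function $w\mapsto T_{z,w}(x,y)$ does not depend on $t$ either. It is concave, being a limit of infima of affine functions. So it is differentiable at $t^\gamma$ for all but countably many $t$. By the Mecke formula, the mean number of vertices violating condition (1) is zero.

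\subsection{Linear independence}
By {\bf (GP)}, the coordinates of the vertices may be treated as indeterminates over $\QQ$. Let $c\neq p$ be a junction on a road $[p,q]$ of $S_p$. Either $c=q$, or $c$ lies on a road $[g,h]$ with $g,h\notin\{p,q\}$. Accordingly $|c-p|=\lambda_c|q-p|$, where
\[\lambda_c=1\qquad\text{or}\qquad\lambda_c=\frac{\det(g-p,h-g)}{\det(q-p,h-g)}.\]
The polynomials $|q-p|^2$ are irreducible over $\QQ$ and pairwise non-proportional. Their square roots are therefore linearly independent over the field of rational functions. So a rational relation between the $|c-p|$ splits into one relation between the $\lambda_c$ for each road $[p,q]$.

On a given road, distinct junctions come from distinct pairs $\{g,h\}$. The corresponding denominators are non-proportional quadratic forms of rank $4$, hence distinct irreducibles. None divides its numerator, which is non-zero and does not involve $q$. Clearing denominators shows that all the coefficients vanish. This proves condition (2).

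\subsection{Entrances}
Each point $u$ in condition (3) is determined by a road $e$ of some $G_t$, with $t$ an integer, and by an integer combination involving finitely many junctions of $G_t$. These points form a countable family determined by the process up to time $t$. We may therefore condition on this process, fix a road $e$ of $G_t$ and a point $u\in e\setminus\Pi_t$, and show that $u$ is almost surely not an entrance.

Let $G'$ be the road system built from the vertices born after time $t$ alone, with their birth times unchanged. It is stationary and independent of the conditioning. Its set of roads has the same law as that of $G$, since the rule uses only the order of births. In particular, almost surely $u\notin G'$. We may assume that $u$ is not a junction.

A road belonging to exactly one of $G,G'$ has a point of $\Pi_t$ as an endpoint or in its template. If it passes near $u$, its length is at least $\frac12\operatorname{dist}(u,\Pi_t)$. There are finitely many such roads, and none but $e$ contains $u$. Let $L$ be the line of $e$, equipped with the speed $v_e$. Then $G$ and $G'\cup L$ agree in a neighbourhood of $u$.

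For a rational point $z$ of a road of $G'$, let $\varphi_z(a)$ be the travel time in $G'\cup L$ from $z$ to $a\in L$. Let $E\subset L$ be the union over $z$ of the sets of strict local minima of $\varphi_z$. By Remark \ref{local}, if $u$ is an entrance then $u\in E$. But $E$ is countable, and its law is invariant under translations along $L$. By Fubini's theorem, $\PP[u\in E]=0$. This proves condition (3), and Theorem \ref{main}(2) follows.

\section{The network of routes}\label{secsirsn}
The unique geodesic is a measurable function of $(x,y,\Pi)$, and scaling gives {\bf (I)}. A subarc of a unique geodesic is the unique geodesic between its own endpoints. Together with Lemma \ref{struct}, this gives {\bf (R)}.

\subsection{Route length}
The segment $[0,1]$ almost surely has zero length in $G$, so $D>1$ by Lemma \ref{struct}. If $\Delta\leq\tau$, then $\R(0,1)$ is a limit of itineraries which start in $B_1$ and last at most $\tau$. Lower semicontinuity of length gives $D\leq\tau\rho(\tau)^\alpha$. Take $\tau=s^\varepsilon$. By (\ref{diam}) and Lemma \ref{fast},
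\[\PP[D>s]\leq\PP[\Delta>s^\varepsilon]+\PP\big[\rho(s^\varepsilon)>s^{(1-\varepsilon)/\alpha}\big]\leq C_\varepsilon\,s^{-1/\alpha+C\varepsilon}.\]
Hence $\EE[D^q]<\infty$ for $q<1/\alpha$. As $\alpha<1$, this includes {\bf (L)}.

\subsection{Major roads}
\begin{lemm}\label{major}
Consider all geodesics which have both endpoints outside $B_3$ and are the only geodesic between these endpoints. The length of their union within $B_1$ is bounded by a function $W$ of $\Pi$ with moments of all orders.
\end{lemm}
\begin{proof}
Let $H:=\{z\in B_3:V(z)\geq1/\Delta\}$ and $M:=\len H\leq6N(\Delta^{1/\gamma})$. By Lemma \ref{count} and (\ref{diam}),
\[\|M\|_{L^k}\leq6\sum_{n\geq1}\|N(n^{1/\gamma})\|_{L^{2k}}\,\PP[\Delta\geq n-1]^{1/(2k)}<\infty.\]

A \emph{passage} is a maximal subarc in $B_3$ of one of our geodesics, provided it meets $B_1$. It lasts at most $\Delta$, so its length outside $H$ is at most $1$ by Lemma \ref{struct}. Its first and last visits to $B_1$ cut it into a head, a core and a tail. The head and the tail have length at least $2$. Hence the set
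\[(\text{head}\cap H)\times(\text{tail}\cap H)\subset H\times H\]
has measure at least $1$ for the product of the length measures.

If the sets of two passages share a point $(a,b)$, the passages coincide from $a$ to $b$ by uniqueness, so they have the same core. There are therefore at most $M^2$ distinct cores. Each has length at most $M+1$, and we can take $W:=M^2(M+1)$.
\end{proof}

Almost surely, all pairs of points of $\Xi$ are joined by unique geodesics. If a route contributes to the set in {\bf (M)} within $B(z,1/4)$, its endpoints lie outside $B(z,3/4)$. By Lemma \ref{major} and scaling, the mean length of this set in $B(z,1/4)$ is at most $\EE[W]/4$. This proves {\bf (M)} and Theorem \ref{main}(3).

\begin{rem}
The part of a route outside $G$ has length zero. The axioms do not require it to have duration zero, but this holds almost surely for Lebesgue-almost every $\gamma$. Write $T_\gamma$ for $T(x,y)$, and let $\gamma'<\gamma$. Replacing $\gamma$ by $\gamma'$ multiplies durations away from $G_t$ by at most $t^{\gamma'-\gamma}$. As in Step 1 of Criterion \ref{uniq},
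\[T_{\gamma'}\leq\sum_et_e^{\gamma'}\len(\R(x,y)\cap e)+t^{\gamma'-\gamma}T_\gamma.\]
Letting $t\to\infty$ and then $\gamma'\uparrow\gamma$ gives
\[\limsup_{\gamma'\uparrow\gamma}T_{\gamma'}\leq\sum_e\len(\R(x,y)\cap e)/v_e\leq T_\gamma.\]
A real function exceeds its left upper limit at only countably many points, so the claim follows from Fubini's theorem. We have not ruled out exceptional values of $\gamma$.
\end{rem}

\section{Small exponents}\label{secsmall}
For small $\gamma$, a geodesic avoiding fast roads is almost straight. It cannot then follow many roads, because their directions differ. We apply this observation at all scales.

\subsection{Almost straight itineraries}
The next lemma does not involve speeds. It also proves the statement on $\gamma=0$ in Theorem \ref{main}.

\begin{lemm}\label{straight}
Almost surely, for all vertices $p,q$ and all $\delta>0$, some itinerary from $p$ to $q$ has length at most $|p-q|+\delta$ and uses only roads of length at most $1$.
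\end{lemm}
\begin{proof}
Let $d_\varepsilon(p,q)$ be the infimum of the lengths of the itineraries from $p$ to $q$ on roads of length at most $\varepsilon$. The paths of Subsection \ref{paths} use such roads once $5\cdot2^{-n}\leq\varepsilon$, and $v_n(p)=p$ for large $n$. So $d_\varepsilon$ has the continuous extension $\lim_nd_\varepsilon(v_n(x),v_n(y))$, as in Criterion \ref{cont}.

Put $d:=\sup_\varepsilon d_\varepsilon$. Using the $2^n$ boxes of $\D_n$ along $[0,1)$, we get
\[d(0,1)\leq\liminf_n\sum_Q5m(Q)^62^{-n}.\]
By Fatou's lemma, $\EE[d(0,1)]<\infty$. Kingman's subadditive ergodic theorem shows that $d(0,n)/n$ tends almost surely to a constant $\mu$. By scaling, $d(0,n)/n$ has the law of $d(0,1)$. Hence $d(x,y)=\mu|x-y|$ almost surely for fixed $x,y$. By continuity, $d_1(x,y)\leq\mu|x-y|$ for all $x,y$.

Suppose that $\mu>1$. With positive probability, some road has endpoints so close to $1/4$ and $3/4$ that $d_1(0,1)<\mu$. Then
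\[\EE[d_{1/n}(0,1)]=\EE[d_1(0,n)]/n\leq\EE[d_1(0,1)]<\mu.\]
The left side tends to $\mu$ by monotone convergence, which is a contradiction.
\end{proof}

\subsection{Regular sites}
Let $K$ be a large integer. The \emph{sites of level $k$} are the points of $K^{-k}\ZZ^2$. Let $\mathcal E$ be the set of roads shorter than $K^{3/4}$ that meet $B_2$. Given parameters $\theta,\delta,n_0,t_0$, the site $0$ of level $0$ is \emph{regular} if:
\begin{itemize}
\item[{\it -i-}] at most $K/100$ roads of $\mathcal E$ have length at least $K^{-1/4}$;
\item[{\it -ii-}] the lines of any two roads of $\mathcal E$ of length at least $1/(10K)$ make an angle of at least $2\theta$;
\item[{\it -iii-}] $m_n(2)\leq n^2$ for all $n\geq n_0$;
\item[{\it -iv-}] the roads of $\mathcal E$ are born after time $1/t_0$, and any two reference vertices $v,v'$ of boxes of $\D_{n_0}$ meeting $B_2$ are joined by an itinerary of length at most $|v-v'|+\delta$, on roads of length at most $1$ born by time $t_0$.
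\end{itemize}
Regularity of a site $c$ of level $k$ is defined through the scaling $z\mapsto K^k(z-c)$.

Put $f:=1/(4(7K)^4)$. We choose the parameters in the following order, so that each of the four conditions fails with probability at most $f/4$.
\begin{enumerate}
\item By Lemma \ref{count} with $t=K^{1/2}$, condition {\it -i-} fails with probability $O(K^{-5})$. We take $K$ large, and such that with probability at least $9/10$ no road of length at least $K^{3/4}$ meets $B_1$.
\item We take $\theta$ small, using {\bf (GP)} and {\bf (LF)}.
\item We take $\delta<1/9$ with $4\sqrt\delta/\sin\theta\leq1/(10K)$. We also require that, with probability at least $9/10$, no road of length at least $1/10$ meeting $B_1$ lies on a line which meets $B_{40\sqrt\delta}$.
\item We take $n_0$ large, using (\ref{mtail}), and such that $\sum_{n\geq n_0}5n^{14}2^{-n/2}\leq\delta$.
\item We take $t_0>1$ large, using {\bf (LF)} and Lemma \ref{straight}.
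\end{enumerate}
None of these choices depends on $\gamma$. Finally, fix $\gamma_0\in(0,1/4]$ with $t_0^{2\gamma_0}(1+5\delta)\leq1+6\delta$, and assume $0<\gamma<\gamma_0$.

Whether a segment of length $\ell$ is a road depends only on the vertices within distance $\ell$ of any one of its points. So the regularity of the site $0$ of level $0$ depends only on the vertices in $B_{2K^{3/4}}$.

\subsection{Construction of free arcs}
Let $c$ be a site of level $k$ and put $r:=K^{-k}$. An \emph{arc at $c$} is a geodesic from $a$ to $b$ which is contained in $B(a,r)$, with $|a-c|\leq r$ and $|a-b|=r$. It is \emph{free} if:
\begin{itemize}
\item[{\bf (F1)}] it meets no road of length at least $K^{3/4}r$;
\item[{\bf (F2)}] its intersection with each road has diameter at most $r/10$.
\end{itemize}

\begin{lemm}\label{free}
Suppose that $c$ is regular.
\begin{enumerate}
\item An arc at $c$ satisfying {\bf (F1)} lies within distance $2\sqrt\delta\,r$ of the line through its endpoints.
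\item A free arc at $c$ contains three disjoint free arcs at sites of level $k+1$. These sites lie in $B(c,3r)$, at mutual distances at least $r/4$.
\end{enumerate}
\end{lemm}
\begin{proof}
By scaling, take $c=0$ and $r=1$. By (\ref{chain}) and {\it -iii-}, the point $a$ is within $\delta$ of $v_{n_0}(a)$, both for $T$ and for the Euclidean distance. The same holds for $b$. Thus {\it -iv-} gives $T(a,b)\leq2\delta+t_0^\gamma(1+3\delta)$. The arc meets only roads of $\mathcal E$, whose speeds are at most $t_0^\gamma$. Its length is therefore at most $t_0^{2\gamma}(1+5\delta)\leq1+6\delta$. So it lies in an ellipse with foci $a,b$ and semi-minor axis at most $2\sqrt\delta$. This proves (1).

Consider the roads of $\mathcal E$ of length at least $1/(10K)$. By {\it -ii-}, at most one of them, say $e_0$, makes an angle less than $\theta$ with $[a,b]$. By (1), each of the others meets the arc in a set of diameter at most $4\sqrt\delta/\sin\theta\leq1/(10K)$. This last bound is trivial for shorter roads.

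Project on the line through $a$ and $b$, with $a$ at $0$ and $b$ at $1$. For $1\leq j\leq K/4-1$, let $a_j$ be the first point of the arc with projection $4j/K$. Let $\eta_j$ be the subarc from $a_j$ to the first later point at distance $1/K$ from $a_j$. It projects into $[(4j-1)/K,(4j+1)/K]$. Hence a road other than $e_0$ meets at most one $\eta_j$. By {\bf (F2)}, $e_0$ meets at most $K/40+2$ of them.

Discard the $\eta_j$ which meet $e_0$ or a road of length at least $K^{-1/4}$. By {\it -i-}, at least $K/5$ remain when $K$ is large. Each of these is a free arc at a site of level $1$ nearest to $a_j$. Three of them have indices at least $K/12$ apart, and they satisfy (2).
\end{proof}

\subsection{Proof of Theorem \ref{pause}}
We use a recursion of the kind introduced for fractal percolation in \cite{CCD}. A site is \emph{$0$-bad} if it is not regular. A site $c$ of level $k$ is \emph{$(i+1)$-bad} if it is not regular, or if $B(c,3r)$ contains two $i$-bad sites of level $k+1$ at distance at least $r/4$, where $r=K^{-k}$.

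By induction on $i$, the event that $c$ is $i$-bad depends only on the vertices in $B(c,2K^{3/4}r)$. Since $4K^{-1/4}<1/4$ for large $K$, the events at the two sites in the definition are independent. So the probability $f_i$ of being $i$-bad satisfies
\[f_0\leq f,\qquad f_{i+1}\leq f+(7K)^4f_i^2,\]
and hence $f_i\leq2f$ for all $i$. These events increase with $i$. Thus, with probability at least $1-2f$, a site is \emph{sound}, meaning that it is $i$-bad for no $i$.

A sound site is regular. Among three sites as in Lemma \ref{free}(2), at most one can then fail to be sound. So a free arc at a sound site contains two disjoint free arcs at sound sites of the next level. Iterating gives uncountably many points of the arc, each lying in free arcs of arbitrarily high level. By {\bf (F1)}, these points lie on no road.

It remains to find one free arc, and we may assume $x=0$. Let $\Omega$ be the event that the site $0$ of level $0$ is sound and that the two events of probability at least $9/10$ in the choice of $K$ and $\delta$ occur. Then $\PP[\Omega]>0$. On $\Omega$, a geodesic from $0$ stopped on first reaching $\partial B_1$ satisfies {\bf (F1)}. Suppose that it contains two points $z,z'$ of one road with $|z-z'|>1/10$. By Lemma \ref{free}(1), the distance from $0$ to the line of this road is
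\[|\det(z,z')|/|z-z'|\leq40\sqrt\delta,\]
which $\Omega$ excludes. So the stopped geodesic is free.

The iterates of $(z,t)\mapsto(Kz,t/K^2)$ preserve the intensity of $\Pi$ and eventually move each compact subset of $\RR^2\times(0,\infty)$ off itself. Hence $\Pi$ is mixing under this map, and almost surely the analogue of $\Omega$ occurs at infinitely many levels $k$. Taking such a level with $K^{-k}<|y|$ shows that $\R(0,y)\setminus G$ is uncountable.

Finally, a straight segment of a geodesic has full length in $G$ by Lemma \ref{struct}. At most one road lies on its line, so it is contained in that road. A jagged geodesic would therefore lie in $G$, except possibly for its endpoints. Hence $\R(0,y)$ is not jagged. \qed

\begin{thebibliography}{CCD88}
\bibitem[Ald09]{A09} D. Aldous. Which connected spatial networks on random points have linear route-lengths? arXiv:0911.5296, 2009.
\bibitem[Ald14]{A14} D. Aldous. Scale-invariant random spatial networks. \emph{Electron. J. Probab.}, 19(15):1--41, 2014. Section numbers refer to arXiv:1204.0817.
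\bibitem[AG13]{AG} D. Aldous and K. Ganesan. True scale-invariant random spatial networks. \emph{Proc. Natl. Acad. Sci. USA}, 110(22):8782--8785, 2013.
\bibitem[AS10]{AS} D. Aldous and J. Shun. Connected spatial networks over random points and a route-length statistic. \emph{Statist. Sci.}, 25(3):275--288, 2010.
\bibitem[BCK24]{BCK} G. Blanc, N. Curien and J. Kahn. Geodesics in planar Poisson roads random metric. arXiv:2407.07887, 2024.
\bibitem[CCD88]{CCD} J. T. Chayes, L. Chayes and R. Durrett. Connectivity properties of Mandelbrot's percolation process. \emph{Probab. Theory Related Fields}, 77:307--324, 1988.
\bibitem[DL05]{DL} D. J. Daley and G. Last. Descending chains, the lilypond model, and mutual-nearest-neighbour matching. \emph{Adv. in Appl. Probab.}, 37(3):604--628, 2005.
\bibitem[Kah16]{Ka} J. Kahn. Improper Poisson line process as SIRSN in any dimension. \emph{Ann. Probab.}, 44(4):2694--2725, 2016.
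\bibitem[Ken17]{Ke} W. S. Kendall. From random lines to metric spaces. \emph{Ann. Probab.}, 45(1):469--517, 2017.
\bibitem[LP18]{LP} G. Last and M. Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.
\bibitem[Rou15]{R} A. Rousselle. Recurrence or transience of random walks on random graphs generated by point processes in $\RR^d$. \emph{Stochastic Process. Appl.}, 125(12):4351--4374, 2015.
\end{thebibliography}
\end{document}
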